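# A short proof of the product formula for Scopes classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Qin proved that in affine types A and C, at every level and every positive depth, the characteristic polynomial of the Scopes arrangement has explicit integer roots. This gives a product formula for the number of Scopes classes. We give a short proof of their full theorem. One double count, valid in every untwisted type, moves the problem to the maximal weight. There it reduces to counting multisets and dominoes on a path. The double count also shows, in every untwisted type, that increasing a positive depth by one shifts the characteristic polynomial by the Coxeter number.

## 1. The theorem and its background

Let $\mathfrak g$ be an untwisted affine Lie algebra with simple roots $\alpha_i$, $i\in I=\{0,\dots,r\}$, root lattice $Q$, root system $\Delta$ and Weyl group $W$. Write $\delta=\sum a_i\alpha_i$, where $a_0=1$, and let $h=\sum a_i$ be the Coxeter number. Let $\Phi$ be the underlying finite root system and $W_0$ its Weyl group. The real roots are $\alpha=\gamma+m\delta$ with $\gamma\in\Phi$ and $m\in\mathbb Z$. We put $\bar\alpha=\gamma$. We write $\lambda\le\lambda'$ if $\lambda'-\lambda\in\sum\mathbb Z_{\ge0}\alpha_i$. In type $C_r^{(1)}$ we use the coordinates
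$$\alpha_0=\delta-2\varepsilon_1,\qquad \alpha_i=\varepsilon_i-\varepsilon_{i+1}\ \ (0<i<r),\qquad \alpha_r=2\varepsilon_r .$$

Fix a dominant integral weight $\Lambda$ of positive level, and let $P$ be the set of weights of $V=V(\Lambda)$. *Scopes equivalence* on $P$ is generated by $\lambda\sim s_i\lambda$ whenever $\lambda+\alpha_i\notin P$. The *Scopes arrangement* $\mathcal A_\mu$ of a dominant $\mu\in P$ consists of the hyperplanes
$$x(\alpha)=0\qquad(\alpha\text{ a positive real root},\ \mu+\alpha\in P)$$
in the $r$-dimensional affine space $\{x\in\operatorname{Hom}(Q,\mathbb R):x(\delta)=1\}$.

Let $\nu\in P$ be dominant and *maximal*, meaning that $\nu+\delta\notin P$. Let $\chi_M$ be the characteristic polynomial of $\mathcal A_{\nu-M\delta}$. Put
$$c=\Lambda-\nu=\sum c_i\alpha_i,\qquad \nu_i=\langle\nu,\alpha_i^\vee\rangle,$$
$$J=\{i:c_i>0\},\qquad K=\{i:c_i=\nu_i=0\}.$$
The stabilizer $W_\nu$ is the finite group generated by the $s_i$ with $\nu_i=0$.

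In types $A_r^{(1)}$ and $C_r^{(1)}$ we define a multiset $\mathcal E$ of $r$ integers. Let $Y$ be a connected component of $J$ or of $K$ in the Dynkin diagram, and put $n=n_Y=\min(|Y|,r)$. Say that $Y$ has *kind C* if $\mathfrak g$ has type C and $Y$ contains $0$ or $r$. Otherwise it has *kind A*.

For $Y\subseteq J$ of kind C, consider the roots that are supported on $Y$ and are $\le c$. Let $p_-$ count those of the form $\delta-2\varepsilon_i$, let $p_+$ count those of the form $2\varepsilon_i$, and put $d=p_-+p_+$. Call $Y$ *exceptional* if $Y\ne I$ and $d=n-1$. In that case let $v$ be the size of the $W_\nu$-orbit of the highest root supported on $Y$.

Each component contributes $n$ integers to $\mathcal E$, as follows.

| Component | Contribution |
|---|---|
| $Y\subseteq K$, kind A | $-1,-2,\dots,-n$ |
| $Y\subseteq K$, kind C | $-1,-3,\dots,-(2n-1)$ |
| $Y\subseteq J$, kind A | $1,2,\dots,n$ |
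| $Y\subseteq J$, kind C, not exceptional | $2p_-+1,\,2p_-+3,\dots,2d-1$; $\ \ 2p_++1,\,2p_++3,\dots,2d-1$; $\ \ 2d,\,2d+1,\dots,n+d-1$ |
| $Y\subseteq J$, exceptional | $1,3,\dots,2n-3$; $\ \ 2n-1-v$ |

Progressions may be empty. The remaining entries of $\mathcal E$ are zeros.

**Theorem 1** (Lin–Qin [LQ]). *In types $A_r^{(1)}$ $(r\ge1)$ and $C_r^{(1)}$ $(r\ge2)$, for all $\Lambda,\nu$ as above and all $M\ge1$,*
$$\chi_M(q)=\prod_{b\in\mathcal E}(q-Mh-b).$$
*The number of Scopes classes in $W(\nu-M\delta)$ is*
$$\frac1{|W_\nu|}\prod_{b\in\mathcal E}(Mh+b+1).$$

The table lists the multisets of [LQ, §§8.3, 8.6, 9] in one notation. When all $c_i$ are positive, their parameters $(r_A,r_B,r_C)$ are our $(p_-,n-d,p_+)$. Our exceptional components are their end components with $u=1$.

### Previous work

Scopes [S] introduced these equivalences for symmetric groups. Webster [W] described the classes by chambers for affine Lie algebras in general. Chuang and Tan [CT] classified the classes in type A and counted the RoCK classes. To our knowledge, the only earlier proof of Theorem 1 is that of [LQ].

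That proof treats three cases separately: type A, type C with some $c_i=0$, and type C with all $c_i>0$. It uses a band decomposition of the walls and separate gap counts over permutations and signed permutations. The first two cases then each need a "weighted compression" of coordinates. The third uses a further factorization theorem for highest weights, proved with Smith normal forms and the Shephard–Todd formula.

### What is new

The main new step is Theorem 4 below. It is an exact identity for a weighted point count, valid for every untwisted type, every weight and every modulus. Its proof has no case distinctions. It replaces the band decomposition, both gap counts and both compression arguments.

At the maximal weight, one count of dominoes treats all non-exceptional components of $J$ of kind C, including $J=I$. So the highest-weight factorization theorem is not needed either. As a by-product we obtain the depth shift in all untwisted types (Corollary 7), which [LQ, §9.1] leaves unproved.

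We assume no result of [LQ], but we keep several of its ideas: the subadditivity in Lemma 2, weighting points by orders of reflection groups, the root-raising argument in Lemma 5, and the splitting into components with its easier counts. Counting points alcove by alcove is the method of Haiman [H] and Athanasiadis [A2]. Lemma 3 is an affine version of a standard fact about parabolic sets [B, VI, §1.7]. The count of dominoes on a path is known (see [MP]), and we include its proof.

### Results used

Besides the basic structure of untwisted affine algebras and their Weyl groups, we use the following.

**(F1)** The set $P$ is $W$-stable. Let $\mu\in P$ and let $\alpha$ be a real root. Then $\mu+\alpha\in P$ if and only if $\mathfrak g_\alpha V_\mu\ne0$, and this holds whenever $(\mu,\alpha)<0$. This is $\mathfrak{sl}_2$ theory [K, §§3.6, 3.7].

**(F2)** Every weight is $\le\Lambda$, every dominant $\lambda\le\Lambda$ lies in $P$, and $P-\delta\subseteq P$ [K, §§12.5, 12.6].

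**(F3)** For a finite arrangement in $\mathbb R^r$ given by integer equations, there is $D\ge1$ such that its complement in $(\mathbb Z/q)^r$ has $\chi(q)$ points for all large $q$ coprime to $D$ [A1, §2]. The arrangement has $(-1)^r\chi(-1)$ chambers [Z].

**(F4)** For dominant $\mu\in P$, the Scopes classes in $W\mu$ correspond bijectively to the $W_\mu$-orbits on the chambers of $\mathcal A_\mu$ [W, Theorem A].

## 2. Walls and mirrors

In Sections 2 and 3, $\mathfrak g$ has any untwisted type. Fix $\mu\in P$. Call a real root $\alpha$

- *absent* if $\mu+\alpha\notin P$;
- a *wall* if neither $\alpha$ nor $-\alpha$ is absent;
- a *mirror* if both $\alpha$ and $-\alpha$ are absent.

These three sets are $W_\mu$-stable. By (F1), an absent root satisfies $(\mu,\alpha)\ge0$, so mirrors are orthogonal to $\mu$. Conversely, a real root orthogonal to $\mu$ is a wall or a mirror, because $s_\alpha$ exchanges $\mu\pm\alpha$.

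It follows that, for dominant $\mu$, a positive real root is a wall exactly when it is not absent. So $\mathcal A_\mu$ is the arrangement of walls.

By (F1) and (F2), for each $\gamma\in\Phi$ there is an integer $g(\gamma)=g_\mu(\gamma)$ such that
$$\gamma+m\delta\text{ is absent}\iff m\ge g(\gamma).$$
By definition,
$$g_{\mu-\delta}(\gamma)=g_\mu(\gamma)+1\qquad(\gamma\in\Phi).\tag{1}$$
We also put $g(0)=0$.

**Lemma 2.** *If $\gamma,\gamma',\gamma+\gamma'\in\Phi\cup\{0\}$, then $g(\gamma+\gamma')\le g(\gamma)+g(\gamma')$. There are no mirrors at $\mu-\delta$.*

*Proof.* We may assume $\gamma,\gamma'\neq0$. The roots $\alpha=\gamma+g(\gamma)\delta$ and $\beta=\gamma'+g(\gamma')\delta$ are absent. If $\gamma+\gamma'\in\Phi$, then $\mathfrak g_{\alpha+\beta}=[\mathfrak g_\alpha,\mathfrak g_\beta]$ kills $V_\mu$, so $\alpha+\beta$ is absent by (F1). If $\gamma'=-\gamma$, then
$$0\le(\mu,\alpha+\beta)=\bigl(g(\gamma)+g(-\gamma)\bigr)(\mu,\delta),$$
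and $(\mu,\delta)>0$. This proves the inequality.

By (1), we get $g_{\mu-\delta}(\gamma)+g_{\mu-\delta}(-\gamma)\ge2$ for all $\gamma\in\Phi$. A mirror $\gamma+m\delta$ at $\mu-\delta$ would make this sum at most $m-m=0$. ∎

## 3. The shift identity

For an integer $q\ge1$, let
$$X_q=\{x\in\operatorname{Hom}(Q,\mathbb Z/q):x(\delta)=1\}.$$
Give $x\in X_q$ the *multiplicity* $\omega(x)=0$ if it vanishes on a wall. Otherwise let $\omega(x)$ be the order of the group
$$\langle\, s_{\bar\alpha}:\alpha\text{ a mirror},\ x(\alpha)=0\,\rangle\subseteq W_0 .$$
Put $N_\mu(q)=\sum_{x\in X_q}\omega(x)$. If there are no mirrors, this is just the number of points off the walls modulo $q$.

Call $S\subseteq\Delta$ *closed* if $\alpha,\beta\in S$ and $\alpha+\beta\in\Delta$ imply $\alpha+\beta\in S$. Imaginary roots are included in this definition.

**Lemma 3.** *Let $S\subseteq\Delta$ be closed and differ from $\Delta^+$ by finitely many real roots. Put $U=\{w\in W:w\Delta^+\subseteq S\}$.*

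*(a) We have $w\in U$ if and only if $w\alpha_i\in S$ for all $i\in I$.*

*(b) If $S\cup-S\ne\Delta$, then $U$ is empty. Otherwise $G=\langle s_\alpha:\alpha\in S\cap-S\rangle$ is finite and $|U|=|G|$.*

*Proof.* Every non-simple positive root is the sum of a simple root and a positive root. So (a) follows by induction on height.

The first claim in (b) is clear. Suppose that $S\cup-S=\Delta$, and choose $w$ minimizing $|w\Delta^+\setminus S|$. Passing from $w$ to $ws_i$ changes $w\Delta^+$ only by replacing $w\alpha_i$ with $-w\alpha_i$. By minimality, all $w\alpha_i$ lie in $S$, so $w\in U$. Replacing $S$ by $w^{-1}S$, we may assume $\Delta^+\subseteq S$. We show that $U=G$.

If $\pm\alpha\in S$, then $s_\alpha S=S$, because $S$ is closed and the $\alpha$-string through any root other than $\pm\alpha$ is unbroken. Hence $GU=U$ and $G\subseteq U$.

Conversely, let $1\ne w\in U$, and choose $i$ such that $s_iw$ is shorter than $w$. Then $-\alpha_i\in w\Delta^+\subseteq S$. So $s_i\in G$ and $s_iw\in U$. By induction on length, $w\in G$.

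Finally, $U$ is finite, since its elements have length at most $|S\setminus\Delta^+|$. ∎

**Theorem 4.** *For every $\mu\in P$ and every $q\ge1$,*
$$N_{\mu-\delta}(q+h)=N_\mu(q).$$

*Proof.* Let $L=\operatorname{Hom}(\mathbb Z\Phi,\mathbb Z)$ be the coweight lattice, $Q^\vee\subseteq L$ the coroot lattice, and $f=[L:Q^\vee]$. Setting $x(\delta)=1$ identifies $L/qL$ with $X_q$. For $x\in L$ put
$$S_x=\{\gamma+m\delta\in\Delta:\ \gamma\in\Phi\cup\{0\},\ \ mq-x(\gamma)\ge g(\gamma)\}.$$
This set is closed by Lemma 2, and it differs from $\Delta^+$ by finitely many real roots.

A real root $\alpha=\gamma+m\delta$ lies in $S_x$ exactly when
$$\alpha'=\gamma+(mq-x(\gamma))\delta$$
is absent. The map $\alpha\mapsto\alpha'$ commutes with negation. It is a bijection from the real roots onto the real roots on which $x$ vanishes modulo $q$. So $S_x\cup-S_x=\Delta$ exactly when $x$ vanishes on no wall modulo $q$. Likewise, $S_x\cap-S_x$ corresponds to the mirrors on which $x$ vanishes modulo $q$.

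A finite subgroup of $W$ contains no nonzero translation, so it embeds in $W_0$ under $s_\alpha\mapsto s_{\bar\alpha}$. Lemma 3(b) therefore gives
$$\omega(x)=\#\{w\in W:w\Delta^+\subseteq S_x\}.\tag{2}$$

Now $W=Q^\vee\rtimes W_0$, where $\lambda\in Q^\vee$ acts by $\tau_\lambda(\gamma+m\delta)=\gamma+(m+\lambda(\gamma))\delta$. We have $\tau_\lambda S_x=S_{x+q\lambda}$. So $Q^\vee$ acts on the pairs $(x,w)\in L\times W$ with $w\Delta^+\subseteq S_x$ by
$$(x,w)\mapsto(x+q\lambda,\tau_\lambda w).$$
We count the orbits in two ways.

First, each orbit contains exactly one pair with $x$ in a fixed set of representatives for $L/qQ^\vee$. By (2), there are $fN_\mu(q)$ orbits.

Second, each orbit contains exactly one pair with $w\in W_0$. For fixed $w\in W_0$ put
$$y_0=q-x(w\bar\alpha_0),\qquad y_i=-x(w\bar\alpha_i)\quad(1\le i\le r).$$
Since $\sum a_i\bar\alpha_i=0$ and $a_0=1$, the map $x\mapsto y$ is a bijection from $L$ onto $\{y\in\mathbb Z^I:\sum a_iy_i=q\}$. The condition $w\alpha_i\in S_x$ reads $y_i\ge g(w\bar\alpha_i)$. By Lemma 3(a),
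$$fN_\mu(q)=\sum_{w\in W_0}\#\Bigl\{y\in\mathbb Z^I:\ \sum_i a_iy_i=q,\ \ y_i\ge g_\mu(w\bar\alpha_i)\text{ for all }i\Bigr\}.$$
Adding $1$ to every $y_i$ replaces $q$ by $q+h$. By (1), it also replaces $\mu$ by $\mu-\delta$. ∎

## 4. The count at a maximal weight

Now let $\mathfrak g$ have type A or C. Absent roots, walls and mirrors are taken at $\nu$. Let $t$ be a large integer, which in type C is odd, say $t=2u+1$. We prove that
$$N_\nu(t)=\prod_{b\in\mathcal E}(t-b).\tag{3}$$

### 4.1. Splitting into components

Since $\nu$ is maximal, (F2) gives $\delta\not\le c$. In particular, $J\ne I$ in type A. Also $K\ne I$, because the level is positive. For $i\in K$ we have
$$0=\nu_i=\langle\Lambda,\alpha_i^\vee\rangle+\sum_{j\in J}c_j\,|\langle\alpha_j,\alpha_i^\vee\rangle|,$$
so no edge of the Dynkin diagram joins $J$ to $K$.

A positive wall is $\le c$, so it is supported on $J$. A mirror is orthogonal to $\nu$, so it is supported on $\{i:\nu_i=0\}\subseteq J\cup K$. Roots have connected support. Hence each wall or mirror is supported on a single component $Y$ of $J$ or $K$.

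Distinct components are orthogonal, so $\omega(x)=\prod_Y\omega_Y(x)$, where $\omega_Y$ is defined using only the walls and mirrors supported on $Y$. Let $N_Y$ be the sum of $\omega_Y$ over all values of $(x(\alpha_i))_{i\in Y}$, subject to $x(\delta)=1$ if $Y=I$. Then
$$N_\nu(t)=t^{\,r-\sum_Y n_Y}\prod_Y N_Y.\tag{4}$$
Indeed, if $J\cup K=I$, then $I=J$ is the only component. Otherwise choose $j\notin J\cup K$. As $a_j$ is invertible modulo $t$, the values $x(\alpha_i)$, $i\ne j$, are free coordinates on $X_t$.

For a component of kind C, the diagram symmetry $i\mapsto r-i$ lets us assume that $Y=\{k,\dots,r\}$ with $k\ge0$. We then use the $n$ free coordinates
$$x_i=\tfrac12x(2\varepsilon_i)\in\mathbb Z/t,\qquad i\in B=\{\max(k,1),\dots,r\}.$$
For a component of kind A, we use tuples $(x_0,\dots,x_n)\in(\mathbb Z/t)^{n+1}$ modulo common translation. The roots supported on $Y$ take the values $x_i-x_j$.

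### 4.2. Components of $K$

A positive root supported on $Y\subseteq K$ is orthogonal to $\nu$ and is not $\le c$. So every root supported on $Y$ is a mirror.

Thus $\omega_Y$ is the order of the stabilizer of the coordinate tuple, under permutations in kind A and under signed permutations in kind C. Each orbit of tuples contributes the order of the whole group. The orbits are multisets of residues in kind A, and multisets of residues up to sign in kind C. Hence
$$N_Y=\frac{(n+1)!}{t}\binom{t+n}{n+1}=(t+1)(t+2)\cdots(t+n)\qquad\text{(kind A)},$$
$$N_Y=2^nn!\binom{u+n}{n}=(t+1)(t+3)\cdots(t+2n-1)\qquad\text{(kind C)}.$$
These give the first two rows of the table.

### 4.3. The walls on $J$

In type A we call all real roots short.

**Lemma 5.** *Let $\beta\le c$ be an absent positive real root. Then $\beta$ is long, and there is a short simple root $\alpha_i$ with $\nu_i=0$ and $\langle\beta,\alpha_i^\vee\rangle=-2$.*

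*Proof.* By (F2), $\nu+\beta$ is not dominant, so $\langle\nu+\beta,\alpha_i^\vee\rangle<0$ for some $i$. Then $\langle\beta,\alpha_i^\vee\rangle<0$ and $\langle c-\beta,\alpha_i^\vee\rangle>0$. Since $c-\beta\ge0$, the second inequality gives $\beta+\alpha_i\le c$.

As $\delta\not\le c$, we have $\bar\beta\ne-\bar\alpha_i$. In types A and C, two non-proportional finite roots at an obtuse angle are not both long, and their sum is a short root. So $\beta+\alpha_i$ is a short real root. Moreover, $\langle\beta,\alpha_i^\vee\rangle=-2$ if $\beta$ is long, and $\langle\beta,\alpha_i^\vee\rangle=-1$ otherwise.

Suppose the conclusion fails for $\beta$. Then $\langle\nu+\beta,\alpha_i^\vee\rangle=-1$, so
$$\nu+\beta+\alpha_i=s_i(\nu+\beta)\notin P.$$
Thus $\beta+\alpha_i\le c$ is absent and short, and the conclusion fails for it too. A counterexample of maximal height therefore cannot exist. ∎

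In type C we have
$$\delta-2\varepsilon_i=\alpha_0+2(\alpha_1+\dots+\alpha_{i-1}),\qquad 2\varepsilon_i=2(\alpha_i+\dots+\alpha_{r-1})+\alpha_r.\tag{5}$$
All other positive long roots are $\ge\delta$, so they are not $\le c$.

**Lemma 6.** *Let $\beta\le c$ be an absent positive real root supported on a component $Y$ of $J$. Then $Y$ is exceptional, and $\beta$ is $W_\nu$-conjugate to the highest root supported on $Y$.*

*Proof.* By Lemma 5 and the diagram symmetry, we may assume $\beta=2\varepsilon_j$. The simple root in Lemma 5 must be $\alpha_{j-1}$, with $j\ge2$. Hence $\nu_{j-1}=0$, and $2\varepsilon_{j-1}=s_{j-1}\beta$ is absent as well.

Repeating this step, we reach a $W_\nu$-conjugate $2\varepsilon_i$ of $\beta$ with
$$0<i<r,\qquad \nu_i=0,\qquad 2\varepsilon_{i+1}\le c,\qquad 2\varepsilon_i\not\le c.$$
By (5), we have $c_i\le1$ and $c_{i+1}|\langle\alpha_{i+1},\alpha_i^\vee\rangle|\ge2$. Therefore
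$$0=\nu_i\ge-\langle c,\alpha_i^\vee\rangle\ge c_{i-1}-2c_i+2 .$$
This forces $c_i=1$ and $c_{i-1}=0$. So $Y=\{i,\dots,r\}$, its highest root is $2\varepsilon_i$, and $d=n-1$. ∎

### 4.4. Non-exceptional components of $J$

By Lemma 6, a positive real root supported on $Y$ is a wall exactly when it is $\le c$. There are no mirrors supported on $Y$. Indeed, such a mirror would be a root of the finite root system on $\{i\in Y:\nu_i=0\}$. It would then be $W_\nu$-conjugate to a simple root $\alpha_i\le c$, which is a wall. So $N_Y$ simply counts the points off the walls.

*Kind A.* Every positive root supported on $Y$ is $\le c$. The condition is that $x_0,\dots,x_n$ are distinct, so
$$N_Y=(t-1)(t-2)\cdots(t-n).$$
This is the third row of the table.

*Kind C.* Put
$$B_-=\{i\in B:\delta-2\varepsilon_i\le c\},\qquad B_+=\{i\in B:2\varepsilon_i\le c\}.$$
By (5), these are an initial and a final segment of $B$, of sizes $p_-$ and $p_+$. They are disjoint, because the two roots in (5) have disjoint supports and sum to $\delta\not\le c$.

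A positive short root that is not $\ge\delta$ is obtained from some $\varepsilon_i-\varepsilon_j$, $i<j$, by adding neither, one or both of $\delta-2\varepsilon_i$ and $2\varepsilon_j$. These three roots have disjoint supports, so such a sum is $\le c$ exactly when each summand is. The walls on $Y$ therefore have the following equations, where $i,j\in B$, and $i<j$ when both occur:
$$\begin{array}{ll}
x_i=x_j, & 1-x_i=-x_j\quad(i\in B_-,\ j\in B_+),\\[2pt]
1-x_i=x_j\quad(i\in B_-),\qquad & x_i=-x_j\quad(j\in B_+),\\[2pt]
1-x_i=x_i\quad(i\in B_-), & x_j=-x_j\quad(j\in B_+).
\end{array}$$
Define
$$T_i=\begin{cases}\{x_i,\,1-x_i\}&i\in B_-,\\ \{x_i,\,-x_i\}&i\in B_+,\\ \{x_i\}&\text{otherwise.}\end{cases}$$
Then $x$ is off the walls exactly when the sets $T_i$ are pairwise disjoint and $|T_i|=2$ for $i\in B_-\cup B_+$.

Arrange $\mathbb Z/t$ as the path
$$0,\ 1,\ -1,\ 2,\ -2,\ \dots,\ u,\ -u .$$
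Its odd-numbered edges are the two-element sets $\{z,1-z\}$. Its even-numbered edges are the two-element sets $\{z,-z\}$. So we first place $d$ disjoint dominoes on the path, with $p_-$ on odd edges and $p_+$ on even edges.

The $t-2d$ uncovered vertices cut the path into $2(u-d+1)$ runs of dominoes, some possibly empty. The lengths of the runs determine the placement. The dominoes in the $j$th run occupy edges with the parity of $j$. So we distribute $p_-$ dominoes among the $u-d+1$ odd runs and $p_+$ among the $u-d+1$ even runs. The number of placements is
$$\binom{u-p_+}{p_-}\binom{u-p_-}{p_+}.$$

Next we label the dominoes by $B_-$ and $B_+$ and choose which end of each is $x_i$. This gives a factor $2^dp_-!\,p_+!$. Finally, the other $n-d$ coordinates take distinct uncovered values. Since $2u=t-1$, we obtain
$$N_Y=\prod_{j=0}^{p_--1}(t-2p_+-1-2j)\ \prod_{j=0}^{p_+-1}(t-2p_--1-2j)\ \prod_{j=0}^{n-d-1}(t-2d-j).$$
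This is the fourth row.

### 4.5. Exceptional components

Here $Y=B=\{k,\dots,r\}$ with $k\ge1$. We have $2\varepsilon_j\le c$ for $j>k$, while $2\varepsilon_k\not\le c$. So all the roots $\varepsilon_i\pm\varepsilon_j$ with $k\le i<j$ are $\le c$. By Lemma 5 they are walls. Thus we need $x_i\ne\pm x_j$ for $i\ne j$, and at most one coordinate can be zero.

The absent long roots supported on $Y$ form the single orbit $W_\nu(2\varepsilon_k)$, of size $v$. Indeed, $2\varepsilon_k$ is absent, and Lemma 6 covers the other positive ones. An absent negative root is orthogonal to $\nu$, so it is $W_\nu$-conjugate to its negative.

Put $\Pi=(t-1)(t-3)\cdots(t-2n+3)$. Among the points with $x_i\ne\pm x_j$ for all $i\ne j$, there are $(t-2n+1)\Pi$ with no zero coordinate, each of multiplicity $1$.

For each $j\in B$ there are $\Pi$ such points with $x_j=0$. Their multiplicity is $0$ if $2\varepsilon_j$ is a wall, $2$ if it is a mirror, and $1$ otherwise. In every case it equals the number of absent roots among $\pm2\varepsilon_j$. These numbers sum to $v$, so
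$$N_Y=(t-2n+1+v)\,\Pi .$$
This is the last row. Together with (4), it completes the proof of (3).

## 5. Proof of Theorem 1

Put $\mu=\nu-M\delta$. Let $q$ be a large prime and put $t=q-Mh$. In type C we have $h=2r$, so $t$ is odd. Since $M\ge1$, Lemma 2 shows that there are no mirrors at $\mu$. By (F3), Theorem 4 and (3),
$$\chi_M(q)=N_\mu(q)=N_\nu(q-Mh)=\prod_{b\in\mathcal E}(q-Mh-b).$$
This holds for infinitely many $q$, so it is a polynomial identity.

As there are no mirrors at $\mu$, every real root orthogonal to $\mu$ is a wall. So $\mathcal A_\mu$ contains all reflecting hyperplanes of the finite reflection group $W_\mu=W_\nu$. This group acts freely on its own chambers, and hence on the chambers of $\mathcal A_\mu$. By (F3) and (F4), the number of Scopes classes is
$$\frac{(-1)^r\chi_M(-1)}{|W_\nu|}=\frac1{|W_\nu|}\prod_{b\in\mathcal E}(Mh+b+1).\qquad∎$$

## 6. The depth shift in all untwisted types

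Integral factorization can fail in type $G_2^{(1)}$ [LQ, §9.1]. Lin and Qin checked the depth shift in that type in finitely many cases. Theorem 4 gives it in general.

**Corollary 7.** *In every untwisted affine type, for every dominant maximal weight $\nu\in P$ and every $M\ge1$,*
$$\chi_{M+1}(q)=\chi_M(q-h).$$

*Proof.* Type A is covered by Theorem 1. In every other type, $h$ is even. Choose $D$ as in (F3) for both arrangements. By the Chinese remainder theorem, there are infinitely many positive $q$ such that $q$ and $q-h$ are both coprime to $D$. By Lemma 2, there are no mirrors at either depth. For all large such $q$, Theorem 4 gives
$$\chi_{M+1}(q)=N_{\nu-(M+1)\delta}(q)=N_{\nu-M\delta}(q-h)=\chi_M(q-h).\qquad∎$$

## References

[A1] C. A. Athanasiadis, *Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley*, J. Algebraic Combin. 10 (1999), 207–225.

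[A2] C. A. Athanasiadis, *Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes*, Bull. London Math. Soc. 36 (2004), 294–302.

[B] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[CT] J. Chuang and K. M. Tan, *Scopes equivalence for blocks of Ariki–Koike algebras*, arXiv:2608.11568.

[H] M. Haiman, *Conjectures on the quotient ring by diagonal invariants*, J. Algebraic Combin. 3 (1994), 17–76.

[K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[LQ] H. Lin and T. Qin, *Scopes arrangements and product formulas*, arXiv:2611.06419.

[MP] G. Musiker and J. Propp, *Combinatorial interpretations for rank-two cluster algebras of affine type*, Electron. J. Combin. 14 (2007), R15.

[S] J. Scopes, *Cartan matrices and Morita equivalence for blocks of the symmetric groups*, J. Algebra 142 (1991), 441–455.

[W] B. Webster, *RoCK blocks for affine categorical representations*, arXiv:2301.01613.

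[Z] T. Zaslavsky, *Facing up to arrangements: face-count formulas for partitions of space by hyperplanes*, Mem. Amer. Math. Soc. 1 (1975), no. 154.
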